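\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Stability of Golden--Thompson and Araki--Lieb--Thirring]{When trace inequalities are almost equalities:\\
dimension-free stability of the Golden--Thompson and Araki--Lieb--Thirring inequalities}
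\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Golden--Thompson and Araki--Lieb--Thirring inequalities are equalities only for commuting
matrices, and they hold only for traces. We make both statements quantitative, with constants that
depend neither on the dimension nor on the spectra. For Hermitian $H,K$ we prove
\[
\Tr e^He^K-\Tr e^{H+K}\ge\tfrac\pi8\,\|e^{H/2}e^{K/2}-e^{(H+K)/2}\|_2^2,
\]
and we show that a pair with small deficit is close to a commuting pair. For
$Z_p=(A^{p/2}B^pA^{p/2})^{1/p}$ and all $0\le s<p$ we prove
$\|Z_p^{1/2}-Z_s^{1/2}\|_2^2\le4(1+p)(\Tr Z_p-\Tr Z_s)$. This holds for every semifinite trace and
covers Schr\"odinger operators. The exponent is optimal, and the constant is optimal within a factor
$6$. The proof rests on a general criterion for the stability of a log-majorisation. By duality we
determine, up to universal factors, how strongly each of these inequalities fails for a functional
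close to a trace, a question of Abed, Nikolaeva and Novikov. We also prove two of their conjectured
exact constants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The question}
Let $\tau$ be the trace on $M_n(\C)$ or on a von Neumann algebra $\cM$. For positive $A,B$ put
\[
Z_p=(A^{p/2}B^pA^{p/2})^{1/p}\quad(p>0),\qquad Z_0=e^{H+K}\quad\text{if }A=e^H,\ B=e^K .
\]
The Araki--Lieb--Thirring inequality \cite{LT,Ar,Ko} states that
\begin{equation}\label{eq:alt}
\tau(Z_s)\le\tau(Z_p)\qquad(0\le s<p),
\end{equation}
and $(s,p)=(0,1)$ is the Golden--Thompson inequality \cite{Go,Th}. These inequalities are rigid in two
ways. For matrices, equality forces $AB=BA$ \cite{So,Hi94,Hi24}. And a positive functional that can
replace $\tau$ in \eqref{eq:alt} is itself a trace \cite{Bi1,Bi2}.

Abed, Nikolaeva and Novikov \cite{ANN} asked how badly such inequalities fail for
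$\varphi=\tau(\rho\,\cdot\,)$ when $\rho$ is at distance $\delta$ from the centre. For \eqref{eq:alt}
their upper bound is linear in $\delta$, while the lower bound they obtain for $(s,p)=(\frac12,1)$ is
quadratic. For Golden--Thompson they have numerical values only. Their question is dual to a question
about the first kind of rigidity. For self-adjoint $D$,
\begin{equation}\label{eq:dual}
\min\{\tau(\rho D):\rho=\rho^*,\ \|\rho-1\|\le\delta\}=\tau(D)-\delta\|D\|_1 .
\end{equation}
Take $D=Z_p-Z_s$ and optimise over $\delta$. A violation of order $\delta^2$, uniformly in the algebra,
is then equivalent to an estimate $\|Z_p-Z_s\|_1^2\le C\,\tau(Z_p)\bigl(\tau(Z_p)-\tau(Z_s)\bigr)$. So the
underlying problem is one of \emph{stability}. If the two sides of \eqref{eq:alt} have almost the same
trace, are they almost the same operator, and do $A$ and $B$ almost commute? We show that they do,
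whatever the size of the matrices and the spread of their spectra.

\subsection{The Golden--Thompson deficit}
We write $\|X\|_2=\tau(X^*X)^{1/2}$, and call $\cM$ \emph{finite} if $\tau$ is a faithful normal trace
with $\tau(1)<\infty$.

\begin{thmA}
Let $\cM$ be finite and let $H,K\in\cM$ be self-adjoint. Then
\[
\tau(e^He^K)-\tau(e^{H+K})\ \ge\ \frac\pi8\,\bigl\|e^{H/2}e^{K/2}-e^{(H+K)/2}\bigr\|_2^2 .
\]
Already on $M_2(\C)$ the exponent $2$ is optimal, and $\pi/8$ cannot be replaced by a number larger
than~$1$.
\end{thmA}

Thus the loss in the trace controls the error of the Lie--Trotter approximation as an operator.
The theorem comes from a formula that writes the deficit as an integral of squares
(Proposition~\ref{prop:identity}).

\subsection{The Araki--Lieb--Thirring scale}
Our main result covers all exponents, including the range in which $\tau(Z_p)$ comes from a Schatten
quasi-norm.

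\begin{thmB}
Let $\tau$ be a faithful normal semifinite trace on $\cM$, let $A,B\in\cM$ be positive, $0<s<p$ and
$\tau(Z_p)<\infty$. Then
\begin{equation}\label{eq:B}
\bigl\|Z_p^{1/2}-Z_s^{1/2}\bigr\|_2^2\ \le\ 4(1+p)\bigl(\tau(Z_p)-\tau(Z_s)\bigr).
\end{equation}
The same holds for $s=0$ if $A=e^H$, $B=e^K$, where $H,K$ are self-adjoint, affiliated with $\cM$ and
bounded above, and $H+K$ is their densely defined form sum. For all $0\le s<p$ the exponent $2$ is
optimal, and the best constant is at least $\max\{1,2p\}$, already on $M_2(\C)$.
\end{thmB}

Since $\|x^2-y^2\|_1\le\|x-y\|_2\|x+y\|_2$ for self-adjoint $x,y$, we obtain an inequality of Pinsker type:
\begin{equation}\label{eq:pinsker}
\|Z_p-Z_s\|_1^2\le16(1+p)\,\tau(Z_p)\bigl(\tau(Z_p)-\tau(Z_s)\bigr).
\end{equation}
For example, let $V\in L^1_{\rm loc}(\R^d)$ be bounded below, with classical partition function
$z_{\rm cl}=(4\pi)^{-d/2}\int e^{-V}<\infty$, and let $z_{\rm qu}=\Tr e^{\Delta-V}$. The
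Golden--Thompson--Symanzik bound $z_{\rm qu}\le z_{\rm cl}$ \cite{Go,Sy} improves to
\[
\bigl\|e^{\Delta/2}e^{-V}e^{\Delta/2}-e^{\Delta-V}\bigr\|_1^2\le32\,z_{\rm cl}\,(z_{\rm cl}-z_{\rm qu})
\]
in every dimension $d$, with no smoothness assumed of $V$.

\subsection{Distance to commuting pairs}
Parts of the space on which $e^{H+K}$ is negligible need not affect the deficit. Commutators and
distances must therefore be weighted by the Gibbs state.

\begin{thmC}
Let $\cM$ be finite and let $H,K\in\cM$ be self-adjoint with $\tau(e^{H+K})=1$ and $\tau(e^He^K)=1+\eps$.
Put $Y=e^{(H+K)/2}$. With an absolute constant $C$, the following hold for all $1$-Lipschitz functions
$f:\R\to[-1,1]$.
\begin{enumerate}
\item[(a)] $\|[f(H),Y]\|_2+\|[f(K),Y]\|_2\le C\eps^{1/2}$.
\item[(b)] If $0<\eps\le1$, there are commuting self-adjoint $H',K'\in\cM$, independent of $f$, with
\[
\|H-H'\|+\bigl\|(f(K)-f(K'))Y\bigr\|_2+\bigl\|e^{(H'+K')/2}-Y\bigr\|_2\le C\eps^{1/6}.
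\]
\end{enumerate}
\end{thmC}

\subsection{Violation constants}
Let $\cM$ be finite, $\rho\in\cM$ positive and invertible, and $\varphi=\tau(\rho\,\cdot\,)$. The
\emph{noncentrality} of $\rho$ is $\delta=\min_z\|z\rho-1\|<1$, the minimum over positive invertible
central $z$ \cite[Prop.~4.5]{ANN}. On $M_n(\C)$ it is the Michelson contrast of $\rho$. Put
$G=(1-\delta^2)^{-1/2}$ and
\[
c(s,p)=\sup\{\varphi(Z_s)/\varphi(Z_p):A,B\in\cM\text{ positive and invertible}\}.
\]
The constant $c_{r,q}$ of \cite{ANN} is $c(\frac1{rq},\frac1q)$. Item numbers refer to the catalogue in
that paper.

\begin{thmD}
\begin{enumerate}
\item[(a)] \textup{(Item 38 and Golden--Thompson.)} For all $0\le s<p$,
\[
\tfrac14\min\{\delta,(1+p)\delta^2\}\ \le\ c(s,p)-1\ \le\ \tfrac4{1-\delta}\min\{\delta,(1+p)\delta^2\}.
\]
\item[(b)] \textup{(Item 7.)} $c(\frac12,1)=G^2$.
\item[(c)] \textup{(Item 30, exponent $2$.)} $\varphi(|AB|)\le G\,\varphi(A^2)^{1/2}\varphi(B^2)^{1/2}$ for
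$A,B\ge0$, and $G$ is optimal.
\item[(d)] \textup{(Item 25.)} If $0\le A\le B$, then
$\varphi(AB^2A)\ge\bigl(1-\frac{\delta^8}{80(1-\delta)^2}\bigr)\varphi(A^4)$.
\end{enumerate}
\end{thmD}

Part (a) locates the transition from quadratic to linear failure at $p\delta\approx1$. Its upper bound
applies in particular to Golden--Thompson for projections (item~15). Parts (b) and (c) are conjectured
in \cite[Conj.~11.1 and~5.24]{ANN}. Part (d) shows that the order $\delta^8$ of the lower bound found
there is the true order.

\subsection{What is new and what is classical}
Hirschman's form of the three lines theorem \cite{Hir} was applied to Golden--Thompson type inequalities
by Sutter, Berta and Tomamichel \cite{SBT}, and to antisymmetric tensor powers by Hiai, K\"onig and
Tomamichel \cite{HKT}. Differentiating the Poisson formula at the boundary to obtain an identity is the
method of Yang \cite{Ya}, and Proposition~\ref{prop:identity} is a close relative of his identities for
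the relative entropy. Subharmonicity of the Fuglede--Kadison determinant is due to Brown \cite{Br}. The
rounding in Theorem~C(b) uses the standard pinching along a grid, as in \cite{Co,Gl,FiK}. The lower
bounds in Theorem~D(b),(c) and the passage from $M_2$ to general algebras are taken from \cite{ANN}.

Two steps are specific to this paper. First, we compare determinants on a \emph{prescribed} spectral
subspace, rather than products of the largest eigenvalues. This retains information on the
eigenvectors and gives a stability criterion for log-majorisations (Theorem~\ref{thm:criterion}).
Second, interpolation controls only an average over rotations. For two operators these rotations can be
arranged into a unitary group, and the average can then be removed at the cost of a factor $2$
(Lemma~\ref{lem:unrotate}). We know of no earlier bound for the distance between the two sides of
\eqref{eq:alt} in terms of the deficit that is uniform in the dimension and in the spectra.

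\subsection{Organisation}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:tools} contains the tools.
Theorems A, B, C and D are proved in Sections~\ref{sec:GT}, \ref{sec:ALT}, \ref{sec:commuting}
and~\ref{sec:violation}. Section~\ref{sec:open} states what remains open.

\section{Related work}\label{sec:related}

\paragraph{Equality cases.} Araki \cite{Ar} deduced \eqref{eq:alt} from a log-majorisation, and Kosaki
\cite{Ko} extended it to von Neumann algebras. So \cite{So} treated equality in Golden--Thompson. Hiai
\cite{Hi94} treated equality in Araki's inequality for strictly increasing unitarily invariant norms;
the proof is corrected in \cite[Appendix~A]{Hi24}. These results are qualitative.

\paragraph{Remainder terms.} Dimension-free remainders are known for H\"older's inequality \cite{Ca} and
for several entropy inequalities \cite{CL}. Kumar and Meka \cite{KM} recently proved Golden--Thompson
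coefficient by coefficient for positive matrices. After a shift, their fourth coefficient gives the
remainder $\frac1{24}e^{h+k}\|[H,K]\|_2^2$, where $h,k$ are the least eigenvalues of $H,K$. This
degenerates as the spectra spread out.

\paragraph{Interpolation and recovery.} The recovery bounds of \cite{JRSWW,SBT} involve an average
over imaginary powers. Yang \cite{Ya} obtains bounds at a single value of the rotation parameter, with
prefactors that depend on the number of distinct eigenvalues or on logarithms of spectral data.

\paragraph{Almost commuting matrices.} For contractions and the normalised Hilbert--Schmidt norm, see
\cite{Gl,FiK,BK}. In Theorem~C the operators have no prescribed bound and the weight is a Gibbs state.

\paragraph{Characterisations of traces.} The subject begins with Gardner's inequality
$|\varphi(X)|\le\varphi(|X|)$. We refer to \cite{ANN} for its history and for the constants known so far.

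\section{Setting and tools}\label{sec:tools}

The algebra $\cM$ is finite unless we say otherwise, and $\cM_{++}$ is the set of its positive
invertible elements. The trace is not normalised. Integrals in $t$ are over $\R$.

\subsection{Joint distributions}
Let $S,S'\in\cM$ be self-adjoint and $\xi\in\cM$. Left multiplication by $S$ and right multiplication
by $S'$ commute on $L^2(\cM,\tau)$. Their joint spectral measure $\mu=\mu_{S,\xi,S'}$ at $\xi$ is
positive, has mass $\|\xi\|_2^2$, and satisfies
\begin{equation}\label{eq:joint}
\tau\bigl(\xi^*f(S)\xi g(S')\bigr)=\int f(x)g(y)\,d\mu,\qquad
\|f(S)\xi-\xi f(S')\|_2^2=\int|f(x)-f(y)|^2\,d\mu
\end{equation}
for bounded Borel $f,g$. With $\xi=1$ this shows that Lipschitz functions are Lipschitz for
$\|\cdot\|_2$, with the same constant.

\subsection{The strip}
For $0<\theta<1$ let
\[
\alpha_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t-\cos\pi\theta)},\qquad
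\beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)},
\]
and let $\alpha_0,\beta_0=\pi/(2(\cosh\pi t\mp1))$ be the limits as $\theta\to0$. If $u$ is bounded and
continuous on $0\le\re z\le1$ and subharmonic inside, the Poisson formula for the strip gives
\begin{equation}\label{eq:poisson}
\frac{u(\theta)}\theta\le\int u(it)\,\alpha_\theta(t)\,dt+\int u(1+it)\,\beta_\theta(t)\,dt,
\end{equation}
with equality for harmonic $u$. Testing this on $\re z$ and on $\sinh(\lambda\re z)\cos(\lambda\operatorname{Im}z)$
shows that $\beta_\theta$ is a probability density with
\begin{equation}\label{eq:fourier}
\int e^{i\lambda t}\beta_\theta(t)\,dt=\frac{\sinh\theta\lambda}{\theta\sinh\lambda}\in(0,1].
\end{equation}
In particular $\beta_{1/2}(t)=\sech\pi t$ has the Fourier transform $\sech(\lambda/2)$.

\subsection{Removing a rotation}
\begin{lemma}\label{lem:unrotate}
Let $(U_t)$ be a continuous unitary group on a Hilbert space, $0<\theta<1$, and
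$J=\int\|U_t\eta-\xi\|^2\beta_\theta(t)\,dt$ for vectors $\xi,\eta$. Then
\[
\|\eta-\xi\|^2\le2J,\qquad\int\|U_t\eta-\eta\|^2\beta_\theta(t)\,dt\le2J .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fourier}, $T=\int U_t\beta_\theta(t)\,dt$ satisfies $0\le T\le1$, and
$J=\|\xi\|^2+\|\eta\|^2-2\re\langle T\eta,\xi\rangle$. This can be written in two ways:
\[
J=\tfrac12\langle(1+T)(\eta-\xi),\eta-\xi\rangle+\tfrac12\langle(1-T)(\eta+\xi),\eta+\xi\rangle
=\|\xi-T\eta\|^2+\langle(1-T^2)\eta,\eta\rangle .
\]
The first gives the first claim. The second gives $J\ge\langle(1-T)\eta,\eta\rangle$, which is the
second claim.
\end{proof}

\subsection{Determinants on corners}
For a projection $P$ and $R\in\cM_{++}$ let $\ell_P(R)=\tau(\log(PRP))$, the logarithm being taken in
$P\cM P$, and let $\ell_0=0$. For matrices this is the logarithm of a principal minor. The function
$\ell_P$ is increasing, $\ell_P(R)\le\tau(P(R-1))$, and Jacobi's identity holds:
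\begin{equation}\label{eq:jacobi}
\ell_P(R)=\tau(\log R)+\ell_{P^\perp}(R^{-1}).
\end{equation}
Indeed, $R=(1+N)^*(PRP\oplus\Sigma)(1+N)$, where $N\in P\cM P^\perp$ and the Schur complement $\Sigma$ is
the inverse of $P^\perp R^{-1}P^\perp$ in its corner. The Fuglede--Kadison determinant is
multiplicative, and it equals $1$ at $1+N=e^N$ because $\tau(N)=0$ \cite{FuK}.

If $X(z)$ is an analytic function with values in a finite algebra and $\eta>0$, then
\begin{equation}\label{eq:subh}
\partial\bar\partial\,\tau\bigl(\log(XX^*+\eta)\bigr)=\eta\,\tau\bigl((XX^*+\eta)^{-1}X'(X^*X+\eta)^{-1}X'^*\bigr)\ge0 ,
\end{equation}
by direct differentiation. So $\tau(\log(XX^*+\eta))$ is subharmonic; cf.\ \cite{Br}.

\section{The Golden--Thompson inequality}\label{sec:GT}

Let $H,K\in\cM$ be self-adjoint, and put
\[
F(z)=e^{zH/2}e^{zK/2},\qquad X=F(1),\qquad Y=e^{(H+K)/2},\qquad\eps=\|X\|_2^2-\|Y\|_2^2 .
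\]
Then $\eps=\tau(e^He^K)-\tau(e^{H+K})$. We compare $F(z)$ with $Y^z$ on the two edges of the strip:
\[
m_0(t)=\|(F(it)-Y^{it})Y\|_2,\qquad m_1(t)=\|F(1+it)-Y^{1+it}\|_2 .
\]

\begin{proposition}[The deficit as an integral of squares]\label{prop:identity}
$\displaystyle\eps=\int\bigl(\alpha_0m_0^2+\beta_0m_1^2\bigr)\,dt$.
\end{proposition}

\begin{proof}
The entire function $g(z)=\tau(Y^{2-z}F(z))$ is bounded on the strip. We have $g(0)=\|Y\|_2^2$ and
$g'(0)=\tau\bigl(Y^2(\frac12(H+K)-\log Y)\bigr)=0$. So the harmonic function $u=2\|Y\|_2^2-2\re g$ is
$O(|z|^2)$ at $0$. Since $F(it)$ is unitary and $F(1+it)=e^{itH/2}Xe^{itK/2}$, expanding the squares gives
\[
u(it)=m_0(t)^2,\qquad u(1+it)=m_1(t)^2-\eps .
\]
By \eqref{eq:poisson}, $u(\theta)/\theta=\int(\alpha_\theta m_0^2+\beta_\theta m_1^2)\,dt-\eps$. Let
$\theta\to0$. The left side tends to $0$. On the right, dominated convergence applies, because
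$\alpha_\theta\le\alpha_0$, $m_0(t)^2=O(t^2)$, and $\beta_\theta(t)\le\frac\pi2\sech\pi t$ for $\theta\le\frac12$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem A]
Put $W_t=e^{-itH/2}Y^{1+it}e^{-itK/2}$ and $Y_t=e^{itK/2}Ye^{-itK/2}$. By unitary invariance,
\[
\|X-W_t\|_2=m_1(t),\qquad\|W_t-Y_t\|_2=\|(e^{-itH/2}Y^{it}-e^{itK/2})Y\|_2=m_0(t).
\]
Hence $\|Y_t-X\|_2\le m_0(t)+m_1(t)$. As $\alpha_0^{-1}+\beta_0^{-1}=\frac4\pi\cosh\pi t$, the
Cauchy--Schwarz inequality gives $(m_0+m_1)^2\sech\pi t\le\frac4\pi(\alpha_0m_0^2+\beta_0m_1^2)$. Thus
\begin{equation}\label{eq:average}
\int\|Y_t-X\|_2^2\sech\pi t\,dt\le\int(m_0+m_1)^2\sech\pi t\,dt\le\frac4\pi\,\eps .
\end{equation}
Now $Y_t$ is the orbit of $Y$ under a unitary group on $L^2(\cM,\tau)$. Lemma~\ref{lem:unrotate} with
$\theta=\frac12$ gives $\|Y-X\|_2^2\le\frac8\pi\eps$.
\end{proof}

Optimality is proved in Section~\ref{ssec:opt}.

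\section{Stability of log-majorisation}\label{sec:ALT}

\subsection{A determinant inequality with a remainder}
For a positive definite matrix $R$, the largest value of $\det(PRP)$ over projections $P$ is the product
of the eigenvalues above $1$. The next lemma estimates what is lost for any other choice of $P$. The
loss is linear in $P$, so it can be summed over the levels of the spectrum.

\begin{lemma}\label{lem:det}
For $R\in\cM_{++}$ and every projection $P$,
\[
\ell_P(R)\le\tau(\log_+R)-\tfrac12\tau\bigl(P(1-R)_+\bigr)-\tfrac12\tau\bigl(P^\perp(1-R^{-1})_+\bigr).
\]
\end{lemma}

\begin{proof}
Let $S=\max(R,1)$ and $T=\min(R,1)$, so that $\log S=\log_+R=\log R-\log T$. From $R\le S$ and
\eqref{eq:jacobi},
\[
\ell_P(R)\le\ell_P(S)=\tau(\log S)+\ell_{P^\perp}(S^{-1})\le\tau(\log S)-\tau\bigl(P^\perp(1-S^{-1})\bigr).
\]
From $R^{-1}\le T^{-1}$ and two applications of \eqref{eq:jacobi},
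\[
\ell_P(R)\le\tau(\log R)+\ell_{P^\perp}(T^{-1})=\tau(\log S)+\ell_P(T)\le\tau(\log S)-\tau\bigl(P(1-T)\bigr).
\]
Take the mean of the two bounds.
\end{proof}

\subsection{The criterion}
\begin{theorem}\label{thm:criterion}
Let $L,R\in\cM_{++}$ and $0<\theta<1$, and let $R_t=e^{itS}Re^{-itS}$ with $S=S^*\in\cM$. Suppose that
\begin{equation}\label{eq:hyp}
\ell_P(L)\le\int\ell_P(R_t)\,\beta_\theta(t)\,dt\qquad\text{for all }P=\one_{(\lambda,\infty)}(L),\ \lambda>0 .
\end{equation}
Then for every $q>0$,
\[
\tfrac12\|R^{q/2}-L^{q/2}\|_2^2\le\int\|R_t^{q/2}-L^{q/2}\|_2^2\,\beta_\theta(t)\,dt
\le2\Bigl(1+\frac1q\Bigr)\bigl(\tau(R^q)-\tau(L^q)\bigr).
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:unrotate}. For the second, let
$\mu=\int\mu_{L,1,R_t}\beta_\theta(t)\,dt$. By \eqref{eq:joint} the middle term is
$\int(x^{q/2}-y^{q/2})^2d\mu$.

\emph{Step 1: a single level.} Fix $\lambda$ and $P=\one_{(\lambda,\infty)}(L)$. Subtract $\tau(P)\log\lambda$
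from both sides of \eqref{eq:hyp}. The left side becomes $\tau(\log_+(L/\lambda))$. On the right apply
Lemma~\ref{lem:det} to $R_t/\lambda$. We obtain
\begin{equation}\label{eq:level}
\tau\bigl(\log_+(R/\lambda)\bigr)-\tau\bigl(\log_+(L/\lambda)\bigr)\ge\frac12\int k_\lambda\,d\mu,
\end{equation}
where
\[
k_\lambda(x,y)=\one_{\{y<\lambda<x\}}\Bigl(1-\frac y\lambda\Bigr)+\one_{\{x\le\lambda<y\}}\Bigl(1-\frac\lambda y\Bigr).
\]

\emph{Step 2: all levels.} We have $\int_0^\infty\log_+(x/\lambda)\,q^2\lambda^{q-1}d\lambda=x^q$. So
\eqref{eq:level} gives
\[
\tau(R^q)-\tau(L^q)\ge\frac12\int D\,d\mu,\qquad D(x,y)=\int_0^\infty k_\lambda(x,y)\,q^2\lambda^{q-1}d\lambda .
\]

\emph{Step 3: a scalar inequality.} It remains to show that $\frac{q+1}qD(x,y)\ge(x^{q/2}-y^{q/2})^2$.
By homogeneity let $y=1$. Put $v=x^q$ and substitute $w=\lambda^q$. If $v\le1$, then
\[
\tfrac{q+1}qD-(1-\sqrt v)^2=(q+1)\int_v^1(1-w^{1/q})\,dw-(1-\sqrt v)^2=2v^{1/2}+qv^{1+1/q}-(q+2)v .
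\]
This is nonnegative by the weighted arithmetic--geometric mean inequality. If $v>1$, note that
$(q+1)(1-w^{-1/q})\ge1-w^{-1}$ for $w\ge1$; this is clear for $q\le1$ and follows from Bernoulli's
inequality for $q\ge1$. Hence
\[
\tfrac{q+1}qD=(q+1)\int_1^v(1-w^{-1/q})\,dw\ge\int_1^v(1-w^{-1/2})\,dw=(\sqrt v-1)^2 .\qedhere
\]
\end{proof}

The case $S=0$ already gives a remainder in Weyl's inequality between eigenvalues and singular values.

\begin{corollary}
Let $X\in M_n(\C)$ be upper triangular and invertible, with diagonal part $N$ and
$|N_{11}|\ge\dots\ge|N_{nn}|$. Then
$\||X|^q-|N|^q\|_2^2\le2(1+\frac1q)(\Tr|X|^{2q}-\Tr|N|^{2q})$ for all $q>0$.
\end{corollary}

\begin{proof}
If $P$ projects onto the first $k$ coordinates, then $XP=PXP$, so $\ell_P(|X|^2)=\ell_P(|N|^2)$. Take
$L=|N|^2$ and $R=|X|^2$.
\end{proof}

\subsection{Araki's log-majorisation satisfies the criterion}
\begin{proposition}\label{prop:araki}
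Let $A,B\in\cM_{++}$ and $0<\theta<1$. Then \eqref{eq:hyp} holds for
\[
L=(A^{\theta/2}B^\theta A^{\theta/2})^{1/\theta},\qquad R=A^{1/2}BA^{1/2},\qquad R_t=A^{it/2}RA^{-it/2}.
\]
\end{proposition}

\begin{proof}
Let $F(z)=A^{z/2}B^{z/2}$ and write $F(\theta)=L^{\theta/2}U$ with $U$ unitary. For a nonzero spectral
projection $P$ of $L$ and $\eta>0$ put, in the algebra $P\cM P$,
\[
X(z)=PF(z)U^*P,\qquad u(z)=\tau\bigl(\log(X(z)X(z)^*+\eta P)\bigr).
\]
The function $u$ is bounded on the strip, and subharmonic by \eqref{eq:subh}. Since
$X(\theta)=PL^{\theta/2}$, we have $u(\theta)\ge\theta\ell_P(L)$. Since $X(it)$ is a contraction,
$u(it)\le\tau(P)\log(1+\eta)$. Finally
\[
X(1+it)X(1+it)^*\le PF(1+it)F(1+it)^*P=PR_tP,
\]
so $u(1+it)\le\ell_P(R_t+\eta)$. Apply \eqref{eq:poisson} and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:B}]
Let $s>0$, $\theta=s/p$ and $q=1/p$. After renaming $A^p,B^p$ as $A,B$, we have $Z_s=L^q$ and $Z_p=R^q$
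with $L,R$ as in Proposition~\ref{prop:araki}. The claim is
\begin{equation}\label{eq:lsc}
\tau(L^q)+\frac q{4(q+1)}\|R^{q/2}-L^{q/2}\|_2^2\le\tau(R^q).
\end{equation}

\emph{Finite algebras.} For invertible $A,B$ combine Proposition~\ref{prop:araki} with
Theorem~\ref{thm:criterion}. The general case follows by norm continuity.

\emph{Semifinite algebras.} Let $e_j\uparrow1$ be a net of projections of finite trace, and put
$A_j=A^{1/2}e_jA^{1/2}\le A$ and $B_j=B^{1/2}e_jB^{1/2}\le B$. Both lie in one corner of finite trace,
so \eqref{eq:lsc} holds for the corresponding $L_j,R_j$. Generalised singular numbers are monotone and
agree for $x^*x$ and $xx^*$ \cite{FaK}. Therefore
\[
\tau(R_j^q)\le\tau\bigl((A_j^{1/2}BA_j^{1/2})^q\bigr)=\tau\bigl((B^{1/2}A_jB^{1/2})^q\bigr)\le\tau(R^q).
\]
Products and the continuous functional calculus are strongly continuous on bounded sets, so $L_j\to L$
and $R_j\to R$ strongly. As $\tau$ is normal, the left side of \eqref{eq:lsc} is lower semicontinuous
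under this convergence. This proves \eqref{eq:lsc}.

\emph{The case $s=0$.} By Kato's product formula \cite{Ka}, $(e^{K/n}e^{H/n})^n\to e^{H+K}$ strongly,
where $H+K$ is the form sum. We have $Z_{1/n}e^{H/2n}=e^{H/2n}(e^{K/n}e^{H/n})^n$, the $Z_{1/n}$ are
uniformly bounded, and $e^{H/2n}\to1$ strongly. Hence $Z_{1/n}\to Z_0$ strongly. Apply \eqref{eq:B} with
$s=1/n$ and use lower semicontinuity again.
\end{proof}

For $A,B\in\cM_{++}$ and $s>0$, the second part of Lemma~\ref{lem:unrotate} gives in the same way
\[
\int\bigl\|[A^{ipt/2},Z_s^{1/2}]\bigr\|_2^2\,\beta_{s/p}(t)\,dt\le4(1+p)\bigl(\tau(Z_p)-\tau(Z_s)\bigr).
\]
If the deficit vanishes, then $A$ commutes with $A^{s/2}B^sA^{s/2}$, hence with $B$. So this is a
quantitative form of Hiai's equality theorem for the trace norm.

\subsection{Optimality}\label{ssec:opt}
\begin{lemma}\label{lem:example}
Let $m>0$, $w\in\R$ and $T=\bigl(\begin{smallmatrix}1&0\\w&m\end{smallmatrix}\bigr)$. For $0\le s<p$ there
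are positive definite $A_N,B_N\in M_2(\C)$ such that, as $N\to\infty$,
\[
A_N^{p/2}B_N^{p/2}\to T,\qquad Z_p\to(TT^*)^{1/p},\qquad Z_s\to\diag(1,m^{2/p}).
\]
\end{lemma}

\begin{proof}
By taking powers we may assume $p=1$. Let $u$ be the rotation by the angle $\phi=w/N$, and let
$A_N=\diag(1,N^2)$ and $B_N=u\diag(1,m^2N^{-2})u^*$. Then $u\to1$ and
\[
A_N^{s/2}B_N^{s/2}u=\begin{pmatrix}\cos\phi&-m^sN^{-s}\sin\phi\\N^s\sin\phi&m^s\cos\phi\end{pmatrix}.
\]
This tends to $T$ for $s=1$ and to $\diag(1,m^s)$ for $0<s<1$. For $s=0$ we have
$\log A_N+\log B_N=\diag(0,2\log m)+O(N^{-1}\log N)$.
\end{proof}

Take $p=1$, $s=0$ and $m=1$. Then $\Tr e^{H+K}\to2$, while the deficit and the squared norm in Theorem~A
both tend to $w^2$. This proves the optimality claims of Theorem~A.

For Theorem~B we use two limiting pairs. With $m=1$ the limit is $Z_s=1$, $Z_p=(TT^*)^{1/p}$. As
$w\to\infty$, the ratio of $\|Z_p^{1/2}-Z_s^{1/2}\|_2^2$ to the deficit tends to $1$. With $m\to0$ and
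$w=\tan\phi$ the limit is
\begin{equation}\label{eq:rankone}
Z_s=P_0,\qquad Z_p=(\cos\phi)^{-2/p}P_\phi,
\end{equation}
where $P_\phi$ projects onto $(\cos\phi,\sin\phi)$. As $\phi\to0$, the squared distance is
$2\phi^2+O(\phi^4)$ and the deficit is $\phi^2/p+O(\phi^4)$. So the exponent is optimal and the constant is
at least $\max\{1,2p\}\ge\frac23(1+p)$. This completes the proofs of Theorems~A and~B.

\section{Distance to commuting pairs}\label{sec:commuting}

We keep the notation of Section~\ref{sec:GT}, and $C$ denotes absolute constants. By \eqref{eq:joint}
and \eqref{eq:fourier}, for $\mu=\mu_{S,\xi,S'}$,
\begin{equation}\label{eq:trunc}
\int\min\{1,|x-y|^2\}\,d\mu\le C\int2\Bigl(1-\sech\frac{x-y}4\Bigr)d\mu
=C\int\|e^{itS/2}\xi e^{-itS'/2}-\xi\|_2^2\sech\pi t\,dt .
\end{equation}
For $f$ as in Theorem~C, $\|f(S)\xi-\xi f(S')\|_2^2$ is at most four times the left side.

\begin{proof}[Proof of Theorem C]
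(a) By \eqref{eq:average} and Lemma~\ref{lem:unrotate}, $\int\|Y_t-Y\|_2^2\sech\pi t\,dt\le\frac8\pi\eps$.
Both $Y$ and $\eps$ are symmetric in $H$ and $K$. So \eqref{eq:trunc} gives
\begin{equation}\label{eq:comm}
\int\min\{1,|x-y|^2\}\,d\mu_{S,Y,S}\le C\eps\qquad(S=H,K),
\end{equation}
and (a) follows.

(b) \emph{Construction.} Let $\eta=\eps^{1/6}$. For $a\in[0,\eta)$ cut $\R$ into the intervals
$[a+j\eta,a+(j+1)\eta)$, and let $E_j$ be the corresponding spectral projections of $H$. Put
\[
H'=\sum_j(a+j\eta)E_j,\qquad Y'=\sum_jE_jYE_j\in\cM_{++},\qquad K'=2\log Y'-H'.
\]
Then $H',K'$ commute, $e^{(H'+K')/2}=Y'$ and $\|H-H'\|\le\eta$. The number $\|Y-Y'\|_2^2$ is the
$\mu_{H,Y,H}$-measure of the set of pairs $(x,y)$ that lie in different intervals. Its mean over $a$ is
\[
\int\min\{1,|x-y|/\eta\}\,d\mu_{H,Y,H}\le\eta^{-1}\int\min\{1,|x-y|\}\,d\mu_{H,Y,H}\le C\eta^{-1}\eps^{1/2}=C\eta^2 ,
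\]
by \eqref{eq:comm} and the Cauchy--Schwarz inequality, the measure having mass $1$. Fix $a$ with
$\|Y-Y'\|_2\le C\eta$.

\emph{Comparison of $K$ and $K'$.} We have $e^{itK'/2}Y'=e^{-itH'/2}Y'^{\,1+it}$ and
$\|e^{itK/2}Y-e^{-itH/2}Y^{1+it}\|_2=m_0(t)$. The function $x\mapsto x^{1+it}$ is $(1+|t|)$-Lipschitz on
$(0,\infty)$. Hence
\[
\|e^{itK/2}Y-e^{itK'/2}Y'\|_2\le m_0(t)+\tfrac12|t|\eta+(1+|t|)\|Y-Y'\|_2 .
\]
Since $K'$ commutes with $Y'$, it follows that
\[
\|e^{itK/2}Y'e^{-itK'/2}-Y'\|_2\le m_0(t)+C(1+|t|)\eta .
\]
By \eqref{eq:average}, $\int m_0^2\sech\pi t\,dt\le\frac4\pi\eps\le\frac4\pi\eta^2$. So \eqref{eq:trunc}
with $(S,\xi,S')=(K,Y',K')$ gives $\|(f(K)-f(K'))Y'\|_2\le C\eta$. Replacing $Y'$ by $Y$ changes this norm
by at most $2\|Y-Y'\|_2$.
\end{proof}

\section{Violation constants}\label{sec:violation}

We prove Theorem~D. None of its four statements changes when $\rho$ is multiplied by a positive
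invertible central element, because a suitable power of that element can be absorbed into $A$ and $B$.
We may therefore assume $\|\rho-1\|=\delta$. Then $\rho(2-\rho)\ge1-\delta^2$, that is,
\begin{equation}\label{eq:kant}
\rho^{-1}\le G^2(2-\rho).
\end{equation}

\subsection{The Araki--Lieb--Thirring scale}
\begin{proof}[Proof of (a)]
\emph{Upper bound.} Let $\eps=\tau(Z_p)-\tau(Z_s)$. By \eqref{eq:dual} and \eqref{eq:pinsker},
\[
\varphi(Z_s)-\varphi(Z_p)\le4\delta\sqrt{(1+p)\tau(Z_p)\eps}-\eps\le4(1+p)\delta^2\tau(Z_p)
\le\frac{4(1+p)\delta^2}{1-\delta}\varphi(Z_p).
\]
Also $\varphi(Z_s)\le(1+\delta)\tau(Z_p)\le\frac{1+\delta}{1-\delta}\varphi(Z_p)$.

\emph{Reduction to $M_2$.} Let $\delta>0$ and $\rho_0=\diag(1+\delta,1-\delta)$. By the corner
construction of \cite[Lemma~4.14]{ANN}, there are injective $*$-homomorphisms $\pi_j:M_2(\C)\to\cM$ and
numbers $t_j>0$ such that $t_j^{-1}\varphi\circ\pi_j\to\Tr(\rho_0\,\cdot\,)$. For positive definite $A_0,B_0$
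take $A=\pi_j(A_0)+\eta(1-\pi_j(1))$, and $B$ likewise. Letting $\eta\to0$ and then $j\to\infty$ shows
that $c(s,p)$ is at least the constant of $\rho_0$ on $M_2$. The latter is the same for all unitary
conjugates of $\rho_0$.

\emph{Examples.} In Lemma~\ref{lem:example} take $m=1$, and choose $w$ so that $(TT^*)^{1/p}$ is unitarily
conjugate to $\sqrt{1-\delta^2}\,\rho_0^{-1}$, which has determinant $1$. This gives
$c(s,p)\ge G\ge1+\delta^2/2$.

Next use \eqref{eq:rankone} with $x=\sin\phi=\frac12\min\{1,p\delta\}$ and the density
$1+\delta(P_0-P_\phi)/x$, whose eigenvalues are $1\pm\delta$. Then
\[
\log c(s,p)\ge\frac{\log(1-x^2)}p+\log\frac{1+\delta x}{1-\delta x}\ge2\delta x-\frac{2x^2}p\ge\delta x
=\tfrac12\min\{\delta,p\delta^2\}.
\]
The mean of the two lower bounds for $c(s,p)-1$ is at least $\frac14\min\{\delta,(1+p)\delta^2\}$.
\end{proof}

\subsection{Two exact constants}
The lower bounds in (b) and (c) are proved in \cite[Sect.~5, items 7 and 30]{ANN}. We prove the upper
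bounds.

\begin{proof}[Proof of (b)]
Let $M=B^{1/2}AB^{1/2}$. We must show that $\varphi(M^2)\le G^2\varphi(BA^2B)$. The measure
$\mu=\mu_{B,A,B}$ is symmetric, so
\[
\tau(MBA)=\int\tfrac12\bigl(x^{3/2}y^{1/2}+x^{1/2}y^{3/2}\bigr)d\mu\ge\int xy\,d\mu=\tau(M^2).
\]
By the Cauchy--Schwarz inequality applied to $M\rho^{-1/2}$ and $\rho^{1/2}BA$,
\[
\tau(M^2)^2\le\tau(\rho^{-1}M^2)\,\varphi(BA^2B).
\]
By \eqref{eq:kant},
$\varphi(M^2)\tau(\rho^{-1}M^2)\le G^2\varphi(M^2)\bigl(2\tau(M^2)-\varphi(M^2)\bigr)\le G^2\tau(M^2)^2$.
The claim follows from the last two inequalities.
\end{proof}

\begin{proof}[Proof of (c)]
By continuity let $B$ be invertible. Put $\tilde x=\int B^{2it}xB^{-2it}\sech\pi t\,dt$ for $x\in\cM$.
By \eqref{eq:fourier}, $\tilde x=\sech(\Lambda)x$ with $\Lambda=[\log B,\,\cdot\,]$. Hence
$\rho=\cosh(\Lambda)\tilde\rho=\frac12(B^{-1}\tilde\rho B+B\tilde\rho B^{-1})$. Let $\omega=\tau(B^2\,\cdot\,)$.
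Since $B^{-1}|AB|^2B^{-1}=A^2$,
\[
\varphi(|AB|)=\re\tau\bigl(|AB|B^{-1}\rho^{1/2}\cdot\rho^{-1/2}\tilde\rho B\bigr)
\le\varphi(A^2)^{1/2}\,\omega(\tilde\rho\rho^{-1}\tilde\rho)^{1/2}.
\]
Write $\rho=1+D$. Conjugation by $B^{2it}$ preserves $\omega$, so $\omega(\tilde D)=\omega(D)$. It is also a
unitary group for the inner product $\omega(y^*x)$, so $x\mapsto\tilde x$ is a positive contraction for
this inner product. Thus $\omega(D\tilde D)=\omega(\tilde DD)\ge\omega(\tilde D^2)$. Using \eqref{eq:kant} and
$-D\le\delta$, we get
\begin{align*}
G^{-2}\omega(\tilde\rho\rho^{-1}\tilde\rho)&\le\omega\bigl((1+\tilde D)(1-D)(1+\tilde D)\bigr)\\
&=\omega(\rho)+\omega(\tilde D^2-\tilde DD-D\tilde D-\tilde DD\tilde D)
\le\omega(\rho)-(1-\delta)\omega(\tilde D^2).
\end{align*}
The right side is at most $\omega(\rho)=\varphi(B^2)$.
\end{proof}

\subsection{Weighted monotonicity}
\begin{proof}[Proof of (d)]
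Let $E=B-A\ge0$, $a=\tau(A^3E)$ and $b=\tau(A^2E^2)$. Since $AB^2A-A^4=A^2EA+AEA^2+AE^2A$,
\[
\varphi(AB^2A)-\varphi(A^4)\ge2a+(1-\delta)b-2\delta\|A^2EA\|_1 .
\]
We have $\|A^{3/2}E^{1/2}\|_2^2=a$ and $\|A^{1/2}E^{1/2}\|_4^4=\tau(AEAE)\le b$. H\"older's inequality gives
$\|E^{1/2}A\|_{8/3}^2=\|E^{1/2}A^{3/2}\cdot A^{1/2}E^{1/2}\|_{4/3}\le a^{1/2}b^{1/4}$, and then
\[
\|A^2EA\|_1\le\|A^{1/2}\|_8\,\|A^{3/2}E^{1/2}\|_2\,\|E^{1/2}A\|_{8/3}\le\tau(A^4)^{1/8}a^{3/4}b^{1/8}.
\]
By the arithmetic--geometric mean inequality with the weights $\frac34,\frac18,\frac18$,
\[
2\delta\,\tau(A^4)^{1/8}a^{3/4}b^{1/8}\le2a+(1-\delta)b+4\bigl(\tfrac38\bigr)^6\frac{\delta^8}{1-\delta}\tau(A^4).
\]
Finally $4(\frac38)^6<\frac1{80}$ and $\tau(A^4)\le\varphi(A^4)/(1-\delta)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}

The deficit in the Golden--Thompson and Araki--Lieb--Thirring inequalities bounds the square of the
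distance between their two sides, uniformly over all algebras. Dually, a functional at distance
$\delta$ from the traces violates these inequalities only to second order in $\delta$. The following
questions are not settled here.

\begin{enumerate}
\item[(1)] \emph{Best constants.} The best constant in Theorem~A lies in $[\pi/8,1]$, and that in
Theorem~B in $[\max\{1,2p\},4(1+p)]$. What are their values?
\item[(2)] \emph{Commuting approximants.} We do not claim that the exponent $\frac16$ in Theorem~C(b) is
optimal, and we have proved that statement only for $(s,p)=(0,1)$. What is the analogue for general
$(s,p)$?
\item[(3)] \emph{Exact violation constants.} Find $c(s,p)$ for $(s,p)\ne(\frac12,1)$. The conjecture of
\cite{ANN} on Young's inequality remains open for exponents strictly between $1$ and $2$.
\item[(4)] \emph{Algebras without a trace.} The proof of Theorem~B uses determinants. Does \eqref{eq:B}
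have a counterpart in the Haagerup $L^p$-spaces of an algebra of type~III?
\end{enumerate}

\end{document}
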